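\documentclass[prl,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\p}{\mathbf p}

\begin{document}

\title{Local algebras from the S-matrix in theories with particle production}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Relatively local quantum fields have the same S-matrix, but the converse has not been established for massive theories with particle production. We prove it for asymptotically complete Haag-Kastler nets in any space-time dimension $d\geq2$, under one condition on the S-matrix: certain amplitudes for producing a slow particle in a collision of fast ones must not decay too rapidly with the energy. Any power-law lower bound suffices. Two nets sharing such an S-matrix have the same wedge algebras and the same dual net, and the internal symmetries of the S-matrix act locally. The proof rests on modular localization and assumes neither crossing nor analyticity of amplitudes.
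\end{abstract}

\maketitle

By a classical theorem of Borchers, quantum fields that are local relative to each other have the same S-matrix \cite{Bo,SW}. Whether the S-matrix in turn determines the local theory is an old question. Affirmative answers are known for massless particles that do not scatter \cite{BF77,Bau} and for massless waves in two dimensions \cite{Ta}. In these cases the particles travel with the speed of light, so their asymptotic fields inherit locality properties from the interpolating fields. A massive particle, however, eventually enters the future of every point, and its asymptotic fields have no such properties.

Modular localization \cite{BGL} gives the question a sharp form. It was used in \cite{MSY} to obtain fields directly from Wigner representations, and was put forward there as a route to interacting theories that needs no Lagrangian. With interaction, the Wigner representation and the S-matrix still fix the modular objects of a wedge \cite{Mu1}, and hence the {\it state vectors} localized in it. The open step is the passage from vectors to {\it algebras}, which in the free case is second quantization. Schroer \cite{Sch} has argued that this step is unique, but his argument presupposes a crossing property of form factors. Wedge-localized operators that create single particles accomplish it in integrable models \cite{Le} and characterize free fields \cite{Mu2}. The temperateness needed to work with them, however, excludes particle production \cite{BBS}.

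In this Letter we prove uniqueness in the opposite regime, where particles are produced. The idea is that an outgoing particle moving very fast to the right stays for a long time near the future horizon of the right wedge. An incoming particle moving very fast to the left stays near the past horizon. Suitable products of the corresponding asymptotic operators therefore act almost like elements of the wedge algebra, although they are defined by the S-matrix alone. The error is so small that a weak production amplitude can be magnified until these products generate all states.

The combination of outgoing right-movers with incoming left-movers is suggested by the massless two-dimensional case \cite{Ta}, where it is exact. Fast probes are also a familiar tool in nonrelativistic inverse scattering \cite{EW}. The estimates from modular theory and collision theory that we need are collected in an appendix.

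We begin with the setting. Let $\A$ be a local, Poincar\'e covariant net of von Neumann algebras on $\mathbb R^d$, $d\geq2$, with positive energy and a unique vacuum $\Omega$ that is cyclic for the local algebras. The mass spectrum is $\{0\}\cup\{m\}\cup[2m,\infty)$ with $m>0$. The one-particle space $\Hs_1=L^2(\mathbb R^{d-1})\otimes\mathbb C^\nu$ carries a finite sum of Wigner representations. The theory is asymptotically complete, so the Hilbert space is the Bose Fock space both of the incoming creation operators $a^*_{\rm in}(\psi)$ and of the outgoing ones $a^*_{\rm out}(\psi)$, $\psi\in\Hs_1$.

We use the coordinates $x_\pm=\frac12(x^1\pm x^0)$ and $P_\pm=P^0\mp P^1\geq 0$, so that
\[
U(x)=\exp i(P_+x_+-P_-x_--P_\perp\cdot x_\perp),\qquad W=\{x:\ x_+>0,\ x_->0\}.
\]
The boosts $\Lambda_\lambda:x_\pm\mapsto\lambda^{\pm1}x_\pm$ have the generator $K$. We assume the Bisognano-Wichmann property: the modular operator of $(\A(W),\Omega)$ is $\Delta=e^{-2\pi K}$, and the modular conjugation $J$ acts on the wedge algebras as the reflection about the edge of $W$. In particular $\A(W)'=\A(W')$. This property holds for nets generated by Wightman fields \cite{BW}, and it was derived for asymptotically complete massive theories in $d=4$ in \cite{Mu1}.

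Two such nets have {\it the same S-matrix} if a unitary between their one-particle spaces intertwines the Poincar\'e group and $J$, and its second quantization intertwines the S-matrices. The condition on $J$ is the usual phase convention for one-particle states. We may then realize both nets on one Hilbert space, with the same $U$, $\Omega$, $a_{\rm in}$ and $a_{\rm out}$, and with the same $J$ on $\Hs_1$.

A function is called {\it Gevrey} if its derivatives of order $n$ are bounded by ${\rm const}\,(Nn^2)^n$ for some $N$. This class contains partitions of unity. Let $\psi_1,\dots,\psi_n$ be Gevrey wave functions with compact, disjoint supports. They define a {\it right-moving probe} and a {\it left-moving probe},
\begin{equation}
b^*=\prod_j a^*_{\rm out}\big(U(\Lambda_\lambda)\psi_j\big)
\qquad\text{and}\qquad
b^*=\prod_j a^*_{\rm in}\big(U(\Lambda_\lambda^{-1})\psi_j\big),
\end{equation}
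respectively, where $\lambda$ is large. From right-moving probes $b_1^*,b_3^*$ and left-moving probes $b_2^*,b_4^*$, each with its own wave functions and particle number, we form
\begin{equation}\label{Y}
Y=b_4\,b_3\,b_2^*\,b_1^* .
\end{equation}
Let $F(\p)\in\mathbb C^\nu$ be the wave function of the one-particle component of $Y\Omega$. It depends only on $\lambda$, the probes and the S-matrix. For probes consisting of single particles $1,\dots,4$ it is the matrix element
\begin{equation}\label{F}
F(\p)={}_{\rm in}\langle \p,4|\,a_{\rm out}(3)\,|1,2\rangle_{\rm in}
\end{equation}
for the production of a slow particle at center of mass energy of order $\lambda$. This is an asymptotic observable in the sense of \cite{CGHM}. It differs from the ordinary $2\to3$ amplitude by the rescattering of the pair $(\p,4)$. Our hypothesis on the S-matrix is the following.

\medskip\noindent{\bf Condition (P).} {\it For every compact $Q\subset\mathbb R^{d-1}$ there are finitely many operators $Y^l$ of the form \eqref{Y}, an exponent $k$ and a sequence $\lambda\to\infty$ with this property: for all $\p\in Q$ outside a set whose measure tends to zero, some $\nu\times\nu$ minor of the matrix with columns $F^l(\p)$ has modulus at least $\exp(-\log^k\lambda)$.}

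\medskip\noindent
For one neutral scalar particle it suffices that some $|F^l(\p)|$ exceeds an inverse power of the energy.

\medskip\noindent{\bf Theorem.} {\it Let $\A_1$ and $\A_2$ be nets as above with the same S-matrix, and suppose that it satisfies {\rm (P)}. Then the following holds.}
\begin{itemize}
\item {\it $\A_1$ and $\A_2$ assign the same algebra to every wedge.}
\item {\it They are local relative to each other and have the same dual net, the net of intersections of wedge algebras.}
\item {\it If a unitary $v$ on $\Hs_1$ commutes with $U$ and $J$, and its second quantization $V$ commutes with the S-matrix, then $V$ maps every algebra of the dual net onto itself.}
\end{itemize}

The second statement is the converse of Borchers' theorem and follows at once from the first. The third is the first applied to the nets $\A_1$ and $V\A_1V^*$. We now prove the first.

From here on all objects may depend on $\lambda$. A quantity is {\it polylogarithmic} if it is $O(\log^k\lambda)$ for some $k$. It is {\it moderate} if it is $O(\exp\log^k\lambda)$ for some $k$, and {\it negligible} if it is $O(\exp(-\log^k\lambda))$ for every $k$. For vectors and operators these words refer to the norm, and $\approx$ means equality up to a negligible term. The letters $C\geq1$ and $r\geq1$ denote moderate and polylogarithmic quantities, respectively, while $c>0$ and $N$ are constants. All four may change from line to line. An estimate proved for arbitrary $\lambda$-dependent parameters in some range is uniform in that range, since one may choose the worst parameter for each $\lambda$.

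A vector $\Phi$ is {\it smooth} if
\begin{equation}\label{smooth}
\|D_1\cdots D_n\Phi\|\leq C(rn^2)^n\qquad\text{for all $n\geq0$ and } D_j\in\{P_+,P_-,K\}.
\end{equation}
By Chebyshev's inequality its part with $|D_j|>k$ has norm at most $Ce^{-c\sqrt{k/r}}$. The same holds for $K_a=U(a)KU(a)^{-1}$ if $a=(a_+,a_-)$ is polylogarithmic, because $K_a$ is a linear combination of $K$, $a_+P_+$ and $a_-P_-$. Smoothness does not refer to the net.

Now fix one net and put $\M(a)=\A(W+a)$. We call $\Phi$ {\it accessible} from $\M(a)$ if for every $j$ there is a moderate $B\in\M(a)$ with $\|\Phi-B\Omega\|=O(\exp(-\log^j\lambda))$. Accessibility from $\M(a)'$ is defined in the same way.

\medskip\noindent{\bf Lemma 1.} {\it A smooth vector that is accessible from $\M(a)$ or from $\M(a)'$ for one polylogarithmic $a$ is accessible from $\M(a)$ for every polylogarithmic $a$.}

\begin{proof}
Let $0\le\varphi\le1$ be a smooth function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $B\in\M(a)$ one has $\varphi(K_a/k)B\Omega=B'\Omega$ with $B'\in\M(a)'$ and $\|B'\|\leq Ne^{Nk}\|B\|$, and vice versa (see the appendix). Given $j$, a polylogarithmic $k$ makes $\Phi-\varphi(K_a/k)\Phi$ of order $\exp(-\log^j\lambda)$. So accessibility from $\M(a)$ and from $\M(a)'$ are equivalent. Given $a$ and $a'$, choose a polylogarithmic $a''$ with $W+a''\subset(W+a)\cap(W+a')$. Then $\M(a)'\subset\M(a'')'$ and $\M(a'')\subset\M(a')$, which proves the claim.
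\end{proof}

We simply call such a vector smooth and accessible. The next lemma is the main estimate. It replaces a probe by its Haag-Ruelle approximant at a proper time $T\ll\lambda$, when it has left the wedge by a distance of only $T/\lambda$. The tool is the inequality
\begin{equation}\label{mod}
|(\Psi,D\Omega)|\leq\|D\|\,\|1_{|K_a|>k}\Psi\|+e^{\pi k}\|\Psi\|\,\|D^*\Omega\|,\qquad D\in\M(a),
\end{equation}
which follows from $\|e^{-\pi K_a}D\Omega\|=\|D^*\Omega\|$. It requires no information about the operators that create $\Psi$. This is what will allow us to compare two different nets.

\medskip\noindent{\bf Lemma 2.} {\it Let $b^*$ be a right-moving probe, $T=\lambda^\gamma$ with $0<\gamma\leq\frac12$, and $a=(-T^{1/3}/\lambda,-T/\lambda)$. There is a moderate $X\in\M(0,-T/\lambda)$ with the following properties. If $\Psi$ satisfies $\|K^n\Psi\|\leq C(rn^2)^n$ and has spectral support in $\{P_-\leq2\sqrt\lambda,\ P_+\leq N\lambda\}$, then
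\begin{equation}\label{weak}
\big((b^*-X)\Psi,B\Omega\big)\approx0\qquad\text{for every moderate }B\in\M(a).
\end{equation}
If $\Psi$ is also accessible from $\M(a)$, then
\begin{equation}\label{strong}
b^*\Psi\approx X\Psi .
\end{equation}
The same holds for left-moving probes with the $+$ and $-$ components interchanged.}

\begin{proof}
We first estimate the spectral tails of $K_a$ for arbitrary $a$. Suppose that $P_\pm\leq E_\pm$ on $\Psi$, and put $w=|a_+|E_++|a_-|E_-$. Differentiate $e^{itK}U(-a)e^{-itK}\cdot e^{itK}\Psi$ at $t=0$. The vectors $K^n\Psi$ lie in the same spectral subspace as $\Psi$. On that subspace the first factor is the exponential of a phase whose derivatives are all bounded by $w$, so its $j$th derivative is bounded by $(w+j)^j$. Hence $\|K_a^n\Psi\|\leq C(w+n+rn^2)^n$, and
\begin{equation}\label{tail}
\|1_{|K_a|>k}\Psi\|\leq Ce^{-c\sqrt{k/r}}\qquad\text{for } k\geq4w .
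\end{equation}

Both claims are additive in $b^*$, so we may assume that the probe is elementary in the sense of the appendix. Boosting the operators in \eqref{HR} by $\Lambda_\lambda$, we obtain approximants $X_\tau$ with $X_\tau\Psi\to b^*\Psi$ for $\tau\to\infty$. We also obtain $X_\tau^{\rm loc},R_\tau\in\M(0,-\tau/\lambda)$ of norm $O(\tau^N)$ such that
\[
\|X_\tau-X_\tau^{\rm loc}\|+\|\dot X_\tau-R_\tau\|=O(e^{-c\sqrt\tau}),\qquad \|R_\tau\Omega\|=O(e^{-c\tau}),
\]
uniformly in $\lambda$. Put $X=X_T^{\rm loc}$.

For $\tau\geq T$ the operator $D=R_\tau^*B$ lies in $\M(-T^{1/3}/\lambda,-\tau/\lambda)$, and $\|D^*\Omega\|\leq Ce^{-c\tau}$. For this wedge $w\leq NT^{1/3}+2\tau/\sqrt\lambda$, so $w/\tau\to0$ as $\lambda\to\infty$, uniformly in $\tau\geq T$. Applying \eqref{mod} and \eqref{tail} with $k=c\tau/2\pi$, we find
\[
\Big|\frac{d}{d\tau}(X_\tau\Psi,B\Omega)\Big|\leq C\tau^Ne^{-c\sqrt{\tau/r}} .
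\]
The integral from $T$ to $\infty$ is negligible. This proves \eqref{weak}.

For \eqref{strong}, note that each particle of the probe has $P_-\geq c\lambda$. Its annihilation operator therefore kills $\Psi$, and $\|b^*\Psi\|=\|b^*\Omega\|\,\|\Psi\|$. With $L=X^*X-\|b^*\Omega\|^2$ we get
\begin{equation}\label{norm}
\|(b^*-X)\Psi\|^2=-(\Psi,L\Psi)-2\,{\rm Re}\,\big((b^*-X)\Psi,X\Psi\big).
\end{equation}
For an elementary probe $X_T^*X_T\Omega$ is a multiple of $\Omega$, and $\|X_T\Omega-b^*\Omega\|=O(e^{-c\sqrt T})$. Hence $\|L\Omega\|=O(e^{-c\sqrt T})$.

In both terms of \eqref{norm} replace the right-hand $\Psi$ by $B\Omega$, with $B\in\M(a)$ moderate. The error is $O(C\exp(-\log^j\lambda))$, where $j$ is arbitrary and $C$ does not depend on $j$. The second term becomes negligible by \eqref{weak}. The first becomes negligible by \eqref{mod} and \eqref{tail} with $D=LB$ and $k=c\sqrt T/2\pi$, since now $w=O(T^{1/3})$. For left-moving probes one argues in the same way with $\tau\to-\infty$.
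\end{proof}

We apply this to the four factors of $Y$ and then smear. A function $h$ of $g=(x,t)\in\mathbb R^d\times\mathbb R$ is {\it admissible} if it meets two requirements. On its support $|t|\leq1$ and $|x_\pm|\leq r$, with no restriction on $x_\perp$. Its derivatives of order $n\ge0$ in $x_+,x_-,t$ have $L^1$-norm at most $C(rn^2)^n$. With $U(g)=U(x)e^{itK}$ we put
\[
Y(h)=\int h(g)\,U(g)YU(g)^{-1}\,dg .
\]
Each factor of $Y$ changes the energy $H$ by $O(\lambda)$, and the particle number is at most $H/m$. So $\|Y\Phi\|+\|Y^*\Phi\|\leq C\|(1+H)^N\Phi\|$. Commutators with $P_\pm$ and $K$ act as derivatives on $h$, so $Y(h)$ and $Y(h)^*$ preserve smoothness. The same is true if $Y$ is replaced by a moderate bounded operator.

\medskip\noindent{\bf Lemma 3.} {\it For each $Y$ there is a moderate $\tilde Y\in\M(-1,-1)$ such that
\begin{equation}\label{approx}
Y(h)\Phi\approx\tilde Y(h)\Phi,\qquad Y(h)^*\Phi\approx\tilde Y(h)^*\Phi
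\end{equation}
for all admissible $h$ and all smooth accessible $\Phi$.}

\begin{proof}
Put $T_4=\sqrt\lambda$ and $T_j=T_{j+1}^{1/3}$. Let $X_j$ be the operator of Lemma 2 for $b_j^*$ and $T_j$, and set $\tilde Y=X_4^*X_3^*X_2X_1$. We claim that
\begin{equation}\label{weakY}
(\Psi,Y\Phi)\approx(\Psi,\tilde Y\Phi)
\end{equation}
for all smooth $\Psi$, accessible or not.

Multiply $\Phi$ and $\Psi$ by Gevrey cutoffs to $P_\pm\leq\sqrt\lambda$. This changes both sides negligibly and preserves the bounds on the powers of $K$. The probes preserve these bounds too, since $[K,a^*(\psi)]=a^*(K\psi)$. The vector $b_1^*\Phi$ has $P_+\leq2\sqrt\lambda$ and $P_-\leq N\lambda$. The vector $b_4^*\Psi$ has $P_-\leq2\sqrt\lambda$ and $P_+\leq N\lambda$. By the choice of the $T_j$, the operators $X_1,\dots,X_{j-1}$ lie in the algebra $\M(a)$ that Lemma 2 associates with $b_j^*$.

Two applications of \eqref{strong} therefore give $b_2^*b_1^*\Phi\approx X_2X_1\Phi$. For moderate $B\in\M(0)$, two applications of \eqref{weak} give
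\[
(b_3^*b_4^*\Psi,X_2X_1B\Omega)\approx(b_4^*\Psi,X_3^*X_2X_1B\Omega)\approx(\Psi,\tilde YB\Omega).
\]
Approximating $\Phi$ by $B\Omega$ yields \eqref{weakY}.

For $g$ in the support of $h$, the operator $U(g)^{-1}$ preserves smoothness and, by Lemma 1, accessibility. So \eqref{weakY} also holds for $Y(h)$ and $\tilde Y(h)$. The vector $\Psi=(Y(h)-\tilde Y(h))\Phi$ is smooth, and inserting it proves the first relation in \eqref{approx}. In particular $Y(h)\Phi$ is accessible, because $\tilde Y(h)\in\M(a)$ for a polylogarithmic $a$.

The operator $Y^*$ has the form \eqref{Y} with right and left interchanged, so $Y(h)^*\Phi$ is accessible too. Hence $\xi=(Y(h)^*-\tilde Y(h)^*)\Phi$ is smooth and accessible, and $\|\xi\|^2=((Y(h)-\tilde Y(h))\xi,\Phi)\approx0$.
\end{proof}

Let $\mathfrak W$ be the unital $*$-algebra generated by all $Y(h)$. {\it It is defined by the S-matrix alone.} Its elements preserve the smooth accessible vectors. By induction, each $Z\in\mathfrak W$ has a moderate approximant $\tilde Z\in\M(a)$, with $a$ polylogarithmic, such that $Z\Phi\approx\tilde Z\Phi$ and $Z^*\Phi\approx\tilde Z^*\Phi$ on these vectors. Condition (P) enters only in the following lemma, which shows that $\mathfrak W$ is large.

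\medskip\noindent{\bf Lemma 4.} {\it Assume {\rm (P)}. Let $\psi_1,\dots,\psi_n$ be compactly supported Gevrey wave functions whose velocities in the $1$-direction lie in disjoint intervals. Then there is $Z\in\mathfrak W$ such that $Z\Omega\to a^*_{\rm out}(\psi_1)\cdots a^*_{\rm out}(\psi_n)\Omega$ along a sequence $\lambda\to\infty$.}

\begin{proof}
Let $Q$ be a cube containing the supports in its interior. Take $Y^l$, $k$ and the sequence from (P), and put $\epsilon=\exp(-\log^k\lambda)$. Let $\G$ be the algebra of functions on $Q$ with
\begin{equation}\label{G}
|\partial_\perp^\alpha\,\partial_{p^1}^{\,j}u|\leq C(rj^2)^j,\qquad |\alpha|\leq d,\quad j\geq0 .
\end{equation}
A Lorentz generator acts on $Y^l\Omega$ by acting on the wave functions of the probes. Conjugation with $\Lambda_\lambda$ leaves $K$ fixed and enlarges the other generators by at most a factor $O(\lambda)$. So $K^jY^l\Omega$, with a fixed number of further generators applied to it, has norm at most $C(Nj^2)^j$. The boosts act analytically and move $p^1$ at fixed $p_\perp$. By Sobolev's inequality the components of $F^l$, and hence the minors $D_\sigma$ in (P), belong to $\G$.

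We first construct $w_\sigma\in\G$ such that $\sum_\sigma w_\sigma D_\sigma$ is bounded and tends to $1$ in measure. Fix $p_\perp$. By \eqref{G} and Jackson's theorem, $D_\sigma$ differs by $o(\epsilon)$ from a polynomial in $p^1$ of polylogarithmic degree $q$, uniformly in $p_\perp$. Discard the values of $p^1$ within $(q\log\lambda)^{-1}$ of a zero of this polynomial. They have measure at most $2/\log\lambda$. Near any other value the polynomial changes by a factor $1+o(1)$ over the distance $\ell=(q\log\lambda)^{-2}$. In the transverse directions $D_\sigma$ changes by $o(\epsilon)$ over some distance $\ell'$ with $1/\ell'$ moderate.

Call $\p$ good if there is $\sigma$ with $|D_\sigma(\p)|\geq\epsilon$ and $D_\sigma/D_\sigma(\p)=1+o(1)$ on the box of radii $\ell,\ell'$ around $\p$. By (P), all points outside a set of measure $o(1)$ are good. Take a lattice partition of unity by rescaled Gevrey functions $\theta_i\geq0$ whose supports have diameters $\ell$ in $p^1$ and $\ell'$ in $p_\perp$. Whenever the support of $\theta_i$ contains a good point, choose one such point $\p_i$ with its index $\sigma$, and add $\theta_i/D_\sigma(\p_i)$ to $w_\sigma$. The resulting functions have the required properties.

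By Cramer's rule, $D_\sigma\psi_j$ is a combination of the $F^l$ with coefficients in $\G$. We thus obtain $u_j^l\in\G$, supported in the support of $\psi_j$, such that
\begin{equation}
\chi_j=\sum_l u^l_jF^l=\Big(\sum_\sigma w_\sigma D_\sigma\Big)\psi_j\longrightarrow\psi_j\quad\text{in }\Hs_1 .
\end{equation}

It remains to create these particles together. Let $\tau$ be polylogarithmic, and write $\delta$ for any bound $C\tau^Ne^{-c\sqrt{\tau/r}}$ with $C$ and $r$ independent of $\tau$. Let $u^l_{j,\tau}$ be the wave packets \eqref{packet}. Up to an error $\delta$ in $L^1$ we may restrict them by a Gevrey cutoff to the region $\Sigma_j$ where $(x^0,x^1)$ is within $\varepsilon\tau$ of $\tau(1,v^1)$ for some velocity $v^1$ of $\psi_j$.

Choose also a function of $t$ that is supported in $[-1,1]$, is Gevrey on the scale $1/\tau$, has bounded $L^1$-norm, and has Fourier transform $1+O(e^{-c\sqrt\tau})$ on $[-\tau,\tau]$. One obtains it by cutting off the Fourier transform of a dilated Gevrey plateau function. Its products $h^l_j$ with the truncated packets are admissible. For $Z_j=\sum_lY^l(h^l_j)$ we have $\|Z_j\Omega-\chi_j\|\leq\delta$. The approximant $\tilde Z_j=\sum_l\tilde Y^l(h^l_j)$ has norm at most $C\tau^N$ and is localized in $\Sigma_j+W$, up to a bounded translation.

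Let $A_j$ be an ordinary Haag-Ruelle operator for $\chi_j$ at time $\tau$, truncated to $\Sigma_j$. Number the wave functions by decreasing velocity. For small $\varepsilon$ and large $\tau$, the operator $\tilde Z_j$ commutes with $A_i$ for $i>j$. Replace $\tilde Z_n\Omega$ by $A_n\Omega$, move $A_n$ to the left, and repeat. Up to $\delta$ and negligible terms,
\[
Z_1\cdots Z_n\Omega=\tilde Z_1\cdots\tilde Z_n\Omega=A_n\cdots A_1\Omega=a^*_{\rm out}(\chi_1)\cdots a^*_{\rm out}(\chi_n)\Omega .
\]
If $\tau$ is a sufficiently high power of $\log\lambda$, then $\delta\to0$.
\end{proof}

We can now compare the two nets. They have the same $\Delta$. The geometric action of $J$ gives $Ja^*_{\rm out}(\psi)J=a^*_{\rm in}(J\psi)$, so by asymptotic completeness they also have the same $J$. Thus $\A_1(W)$ and $\A_2(W)$ share the Tomita operator $S_W=J\Delta^{1/2}$.

Let $A\in\A_1(W)$ and $B\in\A_2(W)'$ be self-adjoint and independent of $\lambda$, with $A\Omega$ and $B\Omega$ smooth. Such operators are weakly dense among the self-adjoint elements. They arise by averaging with Gevrey functions over small boosts and over small translations into $W$ and $W'$, respectively. The vector $A\Omega$ is accessible for the first net, and $B\Omega$ is accessible for the second. We shall show that $\Xi=[A,B]\Omega$ vanishes.

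Let $Z\in\mathfrak W$, and suppose first that its approximants $\tilde Z^{(1)}$ and $\tilde Z^{(2)}$ in the two nets lie in $\A_1(W)$ and $\A_2(W)$. In the second net,
\[
ZB\Omega\approx\tilde Z^{(2)}B\Omega=B\tilde Z^{(2)}\Omega\approx BZ\Omega .
\]
In the first net, $Z^*A\Omega\approx\tilde Z^{(1)*}A\Omega$, and $S_W$ maps the latter vector to $A\tilde Z^{(1)}\Omega\approx AZ\Omega$. Since $S_W^*B\Omega=B\Omega$, we obtain
\begin{align}
(Z\Omega,BA\Omega)&\approx(ZB\Omega,A\Omega)=(B\Omega,Z^*A\Omega)\approx(B\Omega,\tilde Z^{(1)*}A\Omega)\nonumber\\
&=(A\tilde Z^{(1)}\Omega,B\Omega)\approx(Z\Omega,AB\Omega).\label{chain}
\end{align}
That is, $(\Xi,Z\Omega)\approx0$.

For general $Z\in\mathfrak W$ there is a polylogarithmic $\rho\geq1$ such that \eqref{chain} applies to $U(x)ZU(x)^{-1}$ for all $x_\pm\in[\rho,2\rho]$. The function $(\Xi,U(x)Z\Omega)$ is holomorphic for ${\rm Im}\,x_+>0>{\rm Im}\,x_-$, has a moderate bound there, and is uniformly negligible on $[\rho,2\rho]^2$. The harmonic measure of $[\rho,2\rho]$ at $\pm i/2$ is at least $c/\rho$. A negligible quantity raised to the power $c^2/\rho^2$ is still negligible. The two-constants theorem, applied in each variable, therefore gives
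\begin{equation}
(e^{-H}\Xi,Z\Omega)\approx0\qquad\text{for all }Z\in\mathfrak W .
\end{equation}

By Lemma 4 the fixed vector $e^{-H}\Xi$ is orthogonal to $\Omega$ and to a total set of outgoing states. Hence $\Xi=0$. By density, $AB\Omega=BA\Omega$ for all $A\in\A_1(W)$ and $B\in\A_2(W)'$. For $B,B_0\in\A_2(W)'$ it follows that $ABB_0\Omega=BB_0A\Omega=BAB_0\Omega$. So $A$ commutes with $B$, and $\A_1(W)\subset\A_2(W)$. Interchanging the nets and using covariance completes the proof of the theorem.

The theorem is conditional on (P). We have not derived (P) from the mere presence of scattering, nor verified it in a rigorously constructed model. Formal perturbation theory indicates that it is a weak requirement. To first order \eqref{F} is the ordinary production amplitude, and a $\phi^5$ term gives $F$ of order $\lambda^{-2}$. In an even theory a $\phi^6$ term does the same if one probe contains two particles. Some hypothesis is also to be expected. The S-matrix of the integrable Bullough-Dodd model is invariant under $v=-1$, although its Lagrangian has no such symmetry. It is an open problem whether in $d\geq3$ nontrivial scattering alone suffices.

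The result supports the program of \cite{MSY} at the point where second quantization is no longer available. Under (P) there is at most one dual net over the modular localization spaces determined by a Wigner representation and an S-matrix. Which S-matrices occur is a separate problem that we do not touch. Localization in bounded regions was used only for the collision theory, in particular in the appendix. This suggests an extension to the string-localized fields of \cite{MSY,BF82}, which we have not carried out.

\section*{Appendix: Modular and Haag-Ruelle estimates}

The modular operator of $\M(a)$ is $e^{-2\pi K_a}$. Let $B\in\M(a)$, and let $\varphi$ be as in Lemma 1. Averaging $B$ over the modular group with the Fourier transform of $\varphi(\cdot/k)$ gives $B_0\in\M(a)$ with $B_0\Omega=\varphi(K_a/k)B\Omega$. Likewise, averaging $B^*$ with the Fourier transform of $s\mapsto e^{-\pi s}\varphi(-s/k)$ gives $B_1\in\M(a)$ with $B_1\Omega=e^{-\pi K_a}B_0^*\Omega$ and $\|B_1\|\leq Ne^{Nk}\|B\|$ for $k\geq1$. With the modular conjugation $J_a$, the operator $B'=J_aB_1J_a\in\M(a)'$ satisfies $B'\Omega=B_0\Omega$. This is a quantitative form of the swapping relation in \cite{Du}, where it is attributed to Buchholz.

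We turn to collision theory \cite{Ar}. Put $A(f)=\int f(x)\,U(x)AU(x)^{-1}dx$, so that $A(f)\Omega=\hat f(P)A\Omega$. Let $\omega=(\p^2+m^2)^{1/2}$. For compactly supported $u(\p)$ and $\tau\geq1$ define the wave packet $u_\tau$ by
\begin{equation}\label{packet}
\hat u_\tau(p)=u(\p)\,\kappa(p^0-\omega)\,e^{i(p^0-\omega)\tau}.
\end{equation}
Here $\kappa$ is Gevrey, $\kappa(0)=1$, and its support is so small that the support of $\hat u_\tau$ meets the spectrum only in the mass shell.

If $u$ is Gevrey, then $\|u_\tau\|_1=O(\tau^N)$. Outside the $\varepsilon\tau$-neighborhood of $\{\tau(1,\p/\omega):\p\in{\rm supp}\,u\}$, the $L^1$-norm of $u_\tau$ is $O(e^{-c\sqrt\tau})$. This is the usual nonstationary phase estimate: $n$ integrations by parts give a factor $(Nn^2/\tau)^n$, and one takes $n$ proportional to $\sqrt\tau$.

If $u\in\G$, we integrate by parts in this way only in $p^0$ and $p^1$, and use the $d$ transverse derivatives for integrability in $x_\perp$. Then $\|u_\tau\|_1\leq C\tau^N$. Outside the corresponding neighborhood in the $(x^0,x^1)$-plane the $L^1$-norm is at most $C\tau^Ne^{-c\sqrt{\tau/r}}$. When the $1$-velocities are separated, Cook's method gives the same rate for the convergence of the Haag-Ruelle states. These are the estimates used in Lemma 4.

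Averaging a local operator with a compactly supported Gevrey function on the Poincar\'e group makes its one-particle wave function locally Gevrey. The averaging turns norm convergence into locally uniform convergence of wave functions. Since $\Omega$ is cyclic, there are $\nu$ such operators whose wave functions are linearly independent at every point of a given compact set. Hence every compactly supported wave function that is Gevrey, or in $\G$, is a finite sum of vectors $A(u_\tau)\Omega$ with $u$ in the same class.

Consider a right-moving probe before it is boosted. By the last remark and a partition of unity it is a finite sum of {\it elementary} probes. For these $\psi_j=A_j(u_{j,\tau})\Omega$, where the $\hat u_{j,\tau}$ have supports as small as we please. Put $X_\tau=\prod_jA_j(u_{j,\tau})$. For small supports the momentum transfer of $X_\tau^*X_\tau$ meets the spectrum only at $0$, so $X_\tau^*X_\tau\Omega\in\mathbb C\Omega$. The operators $A_j(u_{j,\tau})$ are uniformly bounded on each subspace of bounded energy \cite{Bu}. By asymptotic completeness they converge there strongly to $a^*_{\rm out}(\psi_j)$; see \cite{BBS}, Eq.\ (3.8). Hence $X_\tau\Psi\to b^*\Psi$ for all $\Psi$ of bounded energy.

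We claim that for large $\tau$ there are $X_\tau^{\rm loc},R_\tau\in\M(0,-\tau)$ of norm $O(\tau^N)$ with
\begin{equation}\label{HR}
\|X_\tau-X_\tau^{\rm loc}\|+\|\dot X_\tau-R_\tau\|=O(e^{-c\sqrt\tau}),\qquad\|R_\tau\Omega\|=O(e^{-c\tau}).
\end{equation}
Truncate each packet to its $\varepsilon\tau$-neighborhood. For small $\varepsilon$ and large $\tau$ the factors are then localized in mutually space-like regions inside $\{x_+>0,\ x_->-\tau\}$. Their product is $X_\tau^{\rm loc}$.

The exponential bound in \eqref{HR} needs one more step. Write $\partial_\tau A(u_\tau)=I(f_\tau)$ with $I=(\Box+m^2)A$ and $\hat f_\tau=-i\hat u_\tau/(p^0+\omega)$. The packet $f_\tau$ is localized like $u_\tau$, and $I\Omega$ has no one-particle component. Let $e$ be the unit time-like vector along an on-shell point of the support of $\hat f_\tau$. On this small support $|e\cdot p-m|\leq m/10$. On the spectral support of $I\Omega$, either $e\cdot p=0$ or $e\cdot p\geq2m$.

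Let $g_\tau(s)$ be the inverse Fourier transform of the characteristic function of $[m/2,3m/2]$, multiplied by $e^{-s^2/\tau}$ and cut off at $|s|=\varepsilon\tau$. Then $\hat g_\tau-1$ and any fixed number of its derivatives are $O(e^{-c\tau})$ on $[0.8m,1.2m]$. At $0$ and on $[2m,\infty)$ one has $\hat g_\tau=O(e^{-c\tau})$.

Truncate $f_\tau$ and convolve it with $g_\tau$ along the direction $e$. This changes $I(f_\tau)$ by $O(e^{-c\sqrt\tau})$ in norm and enlarges the localization region by $O(\varepsilon\tau)$. The new operator maps $\Omega$ to a vector of norm $O(e^{-c\tau})$. Define $R_\tau$ by making this replacement in each term of $\dot X_\tau$ and truncating the undifferentiated factors. All factors commute exactly, so the differentiated one may act first on $\Omega$. This proves \eqref{HR}.

\end{document}
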